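\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Transgression and Modularity without Flatness]{Elliptic Genera, Transgression and Modularity without Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Han proved that the Chern-Simons transgressions of three elliptic genus forms are modular of level two, and that the transgressed Witten form of two flat connections is modular over $SL_2(\ZZ)$. We replace flatness by a necessary and sufficient condition, valid for arbitrary connections and for paths of Riemannian metrics. We also prove a converse. On every closed oriented $(4k-1)$-manifold, every real modular form of weight $2k$ for each of the four groups comes from a path of metrics. Finally, we determine the cohomology classes of the closed transgressed forms in all degrees.
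\end{abstract}

\maketitle

\section{Introduction}

When a connection is moved, its characteristic forms change by exact forms. Chern and Simons \cite{CS} showed that the primitives obtained by transgression carry geometric information which cohomology does not see. For the characteristic forms behind the elliptic genera of Ochanine \cite{O} and Witten \cite{Wi}, these primitives are $q$-series of differential forms. One would like to know when they are modular, and which modular forms they produce.

Chen and Han \cite{CH} studied four such series on a manifold $M$ of dimension $4k-1$: the Landweber-Stong form $\Phi_L$ and the Witten forms $\Phi_W$, $\Phi_W'$, $\Psi_W$. By their Theorem 4.1, the transgressions of the first three along the segment between two connections are, in degree $4i-1$, modular forms of weight $2i$ over $\Gamma_0(2)$, $\Gamma^0(2)$ and $\Gamma_\theta$. Their Theorem 4.2 gives modularity over $SL_2(\ZZ)$ for the fourth when $i\geq2$, provided that both connections are flat. This hypothesis forces the real Pontryagin classes of $M$ to vanish, and it only produces multiples of Eisenstein series.

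Wang \cite{Wa} extended the level two theorem to twisted forms. Han and Yu \cite{HY} applied the flat case to two gauge equivalent trivial connections, and Guan, Wang and Liu \cite{GWL} obtained modular forms over $SL_2(\ZZ)$ from such pairs under vanishing assumptions in degrees three and four. Bunke and Naumann \cite{BN} compensate for the nonmodularity of the Witten form by a term built from a geometric string structure. Han and Zhang \cite{HZ} and Bunke \cite{Bu} proved the modularity, modulo integral series, of the $\eta$-invariant whose variation is the transgression of $\Phi_W$. To our knowledge, neither the exact condition for the modularity of the transgressed Witten form nor the range of these transgressions has been determined.

Our first result, Theorem \ref{criterion}, removes flatness. Let $\nabla_0,\nabla_1$ be arbitrary connections on $TM$. We show that they are joined by a path whose transgressed Witten form is modular over $SL_2(\ZZ)$ in degree $4i-1$ if and only if
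\begin{equation}\label{obstruction}
\mathcal{O}=\CS(p_1)\wedge\Psi_W(\nabla_1)+p_1(\nabla_0)\wedge\CS(\Psi_W)
\end{equation}
is exact in that degree. Modularity here holds at each point of $M$, and not just modulo exact forms. For Levi-Civita connections the path can be taken to be a path of metrics. We also give the exact condition for a prescribed path, such as the segment used in \cite{CH}. If the first Pontryagin forms of $\nabla_0$ and $\nabla_1$ vanish, the obstruction is a cup product. It is always zero in degree $7$, but not in degree $11$. Thus the hypothesis which makes $\Psi_W$ modular does not suffice for its transgression.

Our second result, Theorem \ref{converse}, is a converse to both theorems of Chen and Han. As a Riemannian metric varies, the periods of the three level two transgressions run through all real modular forms of the right weight, and those of the fourth run through all real quasimodular forms. Moreover, on every closed oriented $M$, whatever its Pontryagin classes, every real modular form of weight $2k$ over $SL_2(\ZZ)$ is the integral of a transgressed Witten form which is modular in all degrees. In particular cusp forms occur. Our third result, Theorem \ref{closed}, lists the cohomology classes of all closed transgressed forms and says which of them are modular.

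The step from Pontryagin forms to modular forms is formal, and rests on Zagier's Eisenstein expansions \cite{Z}, which we recall in Section 4. The main work lies in Sections 2 and 3. In Section 2 we prove that loops of Riemannian metrics realize all exact forms as transgressions. In Section 3 we construct metrics and connections with prescribed transgressions. Realization theorems for Chern-Simons forms go back to Simons and Sullivan \cite{SS} and Pingali and Takhtajan \cite{PT}, from whom we take the use of connection forms $f\,d\theta$ and the induction on the degree. Those results use auxiliary trivial bundles of unrestricted rank, whereas here the bundle is $TM$ and the connections are, for the most part, Levi-Civita connections. Section 5 contains the modularity theorems and examples. Section 6 discusses $\eta$-invariants and the questions we leave open.

\section{Transgression along paths of connections and of metrics}

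Throughout, $M$ is a closed smooth manifold of dimension $n=4k-1$. Connections are real, and are not assumed to be metric or torsion free. We write $\omega^{(p)}$ for the component of degree $p$ of a form $\omega$, and $\equiv$ for equality modulo exact forms. For a connection $\nabla$ with curvature $R$ put
\begin{equation}
s_j(\nabla)=\frac12\tr\Big[\Big(\frac{\ii}{2\pi}R\Big)^{2j}\Big],\qquad j\geq1.
\end{equation}
We call these the Pontryagin forms of $\nabla$, and write $p_1=s_1$. For a partition $J=(j_1,\dots,j_r)$ of $|J|=i\geq1$, let $s_J=s_{j_1}\cdots s_{j_r}$. Let $\II_i$ be the real vector space with basis the monomials $s_J$, $|J|=i$.

A piecewise smooth path $\gamma=(\nabla_t)_{0\le t\le1}$ of connections on $TM$ defines a connection $\tn$ over $M\times[0,1]$ with curvature $R_t+dt\wedge\dot\nabla_t$. We write $\td$ for the exterior derivative on $M\times[0,1]$.

\begin{definition}
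The transgression of a polynomial $P$ in the $s_j$ along $\gamma$ is
\begin{equation}
\CS_\gamma(P)=\int_0^1\iota_{\partial_t}P(\tn)\,dt .
\end{equation}
When the subscript is omitted, $\gamma$ is the segment $(1-t)\nabla_0+t\nabla_1$. The transgression along a path of Riemannian metrics is the transgression along the path of their Levi-Civita connections.
\end{definition}

For the segment this is the form used in \cite[Theorem 2.2]{CH}. The transgression is additive under concatenation and changes sign under reversal. It is unchanged by reparametrization, so any path may be made smooth.

\begin{lemma}\label{basic}
For every path $\gamma$ from $\nabla_0$ to $\nabla_1$,
\begin{gather*}
d\,\CS_\gamma(P)=P(\nabla_1)-P(\nabla_0),\qquad \CS_\gamma(P)\equiv\CS(P),\\
\CS_\gamma(PQ)\equiv\CS_\gamma(P)\wedge Q(\nabla_1)+P(\nabla_0)\wedge\CS_\gamma(Q).
\end{gather*}
\end{lemma}

\begin{proof}
The first two statements are Stokes' formula along $[0,1]$, and along the square parametrizing the linear homotopy from $\gamma$ to the segment. For the third, let $\alpha_t$ be the transgression of $P$ up to time $t$. Then $P(\tn)=P(\nabla_0)+\td\alpha$, so that
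$$(PQ)(\tn)=P(\nabla_0)\wedge Q(\tn)+\td\big(\alpha\wedge Q(\tn)\big).$$
Now integrate over $t$.
\end{proof}

We regard $P\in\II_i$ also as a polynomial of degree $2i$ on real matrices. Let $\widehat P(Y_1,\dots,Y_{2i})$ be the coefficient of $\varepsilon_1\cdots\varepsilon_{2i}$ in $P(\sum\varepsilon_aY_a)$. For column vectors write $v\wedge\xi=v\xi^T-\xi v^T$, and set
\begin{equation}
P^\sharp=\widehat P(v_1\wedge\xi,\ v_2\wedge\xi,\ v_3\wedge\xi_3,\ \dots,\ v_{2i}\wedge\xi_{2i}).
\end{equation}
This is an orthogonally invariant polynomial in the vectors $\xi,\xi_a,v_a$.

Given a partition $J$ of $i$, choose a permutation $a\mapsto a^+$ of $\{1,\dots,2i\}$ with cycles of lengths $2j_1,\dots,2j_r$ and with $1^+=2$. Put $X_a=e_a\wedge e_{a^+}$, where $e_a$ is the standard basis. We think of $X_a$ as the edge from $a$ to $a^+$ in a graph, which is a disjoint union of cycles.

\begin{lemma}\label{cycles}
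Let $K$ be a partition of $i$.

1) $\widehat{s_K}(X_1,\dots,X_{2i})=\delta_{JK}C_J$ for a constant $C_J\neq0$.

2) Let $f_a,\theta_a$ be functions on any manifold, and let $A=\sum_af_a\,d\theta_a\,X_a$. Then
$$s_K(d+A)=\delta_{JK}C_J\prod_a(df_a\wedge d\theta_a).$$
If $J$ has no part equal to $1$, then $p_1(d+A)=0$.

3) If $P\in\II_i$ is nonzero and $m\geq2i$, then $P^\sharp$ is a nonzero polynomial in vectors of $\RR^m$.
\end{lemma}

\begin{proof}
1) The trace of a power of $\sum\varepsilon_aX_a$ is a sum over closed walks in the graph. Modulo the squares $\varepsilon_a^2$, only walks without a repeated edge count, and these go once around a cycle. A cycle of length $2j$ has $2j$ starting points and two directions, and each choice contributes with sign $+1$. Hence, modulo the squares,
$$\tr\Big[\Big(\sum\varepsilon_aX_a\Big)^{2j}\Big]=4j\sum_C\prod_{a\in C}\varepsilon_a,$$
where $C$ runs over the cycles of length $2j$. A product of such traces contains $\varepsilon_1\cdots\varepsilon_{2i}$ exactly when $K=J$.

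2) Both $f_ad\theta_a$ and its differential are divisible by $d\theta_a$. So in a nonzero term each index $a$ occurs at most once. A term of $s_K(d+A)$ has $2i$ curvature factors, and a factor $A\wedge A$ uses two indices. Hence only $dA$ contributes, and 1) applies. If $J$ has no part $1$, there is no closed walk with two or three distinct edges. Then $\tr[(dA)^2]=\tr[dA\wedge A^2]=0$, while $\tr[A^4]=0$ always.

3) Choose $J$ such that $s_J$ occurs in $P$. The edges $X_1$ and $X_2$ share the vertex $2$. Taking $\xi=e_2$, we can therefore make the arguments in $P^\sharp$ equal to $\pm X_1,\dots,\pm X_{2i}$.
\end{proof}

To handle Levi-Civita connections we use a family of metrics whose Christoffel symbols are polynomial. For a compactly supported function $h$ on $\RR^m$, $m\geq2$, with values in symmetric matrices, put
$$\omega(h)_{ab}=\frac12\sum_c(\partial_bh_{ac}-\partial_ah_{bc})\,dx_c .$$
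For a function $f$ and a constant vector $v$, with $v^\flat=\sum v_cdx_c$, this gives
\begin{equation}\label{rankone}
\omega(fvv^T)=\tfrac12\,(v\wedge\nabla f)\,v^\flat .
\end{equation}

\begin{lemma}\label{family}
One can attach to each $h$ a metric $g(h)$ on $\RR^m$, Euclidean where $h=0$, with the following property. For a path $g(h_t)$ and $P\in\II_i$, the form $P(\tn)$ is a polynomial in $h$ and its derivatives. It has no terms of degree less than $2i$, and its term of degree $2i$ is $P(\td\omega(h))$.
\end{lemma}

\begin{proof}
The matrices $vw^T+wv^T$ with $v\perp w$ span the traceless symmetric matrices. So we can fix matrices $N_l$ with $N_l^2=0$ such that $I$ and the $N_l+N_l^T$ form a basis of the symmetric matrices. Write $h=2\varphi I+\sum u_l(N_l+N_l^T)$, and put
$$g(h)=e^{2\varphi}B^TB,\qquad B=\prod_l(I+u_lN_l).$$
The inverse of $B$ is polynomial in the $u_l$, and the factor $e^{2\varphi}$ cancels in the Christoffel symbols. Hence these symbols are polynomials in $h$ and its first derivatives, without constant term. Since $g(h)=I+h+O(h^2)$, the linear term of the connection matrix is $\omega(h)+\frac12dh$, where $d$ acts on $\RR^m$ only. The linear term of the curvature of $\tn$ is therefore $\td\omega(h)+\frac12dt\wedge d\dot h$.

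The second summand is a symmetric matrix divisible by $dt$. In the trace of an even power it occurs at most once, and it is then multiplied by an odd power of a skew matrix of $2$-forms, which is skew. So it contributes nothing.
\end{proof}

\begin{lemma}\label{polar}
Let $Z$ be a polynomial map between real vector spaces, with $Z(0)=0$, whose values lie in an additive subgroup $\mathcal S$. Then the coefficient of $\varepsilon_1\cdots\varepsilon_m$ in $Z(\sum\varepsilon_ah_a)$ lies in $\mathcal S$.
\end{lemma}

\begin{proof}
Write $Z=Z_1+\dots+Z_D$ as a sum of homogeneous parts. Applying Cramer's rule to $Z(h),Z(2h),\dots,Z(Dh)$ gives an integer $N>0$, independent of $h$, with $NZ_m(h)\in\mathcal S$. Replacing $h$ by $N^{-1/m}h$ gives $Z_m(h)\in\mathcal S$. The required coefficient is $\sum_E(-1)^{m-|E|}Z_m(\sum_{a\in E}h_a)$, where $E$ runs over the subsets of $\{1,\dots,m\}$.
\end{proof}

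By Lemma \ref{basic}, a change of path changes the transgressed forms by exact forms. We now show that there is no other restriction.

\begin{theorem}\label{loops}
Let $\gamma$ be a path of connections on $TM$. For each partition $J$ with $|J|\leq k$, let $T_J$ be a real form of degree $4|J|-1$ with $T_J\equiv\CS_\gamma(s_J)$. Then there is a path $\gamma'$ with the same endpoints such that $\CS_{\gamma'}(s_J)=T_J$ for all these $J$. If $\gamma$ is a path of metrics, then $\gamma'$ can be taken to be a path of metrics.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of families $(\CS_\lambda(s_J))_J$, where $\lambda$ is a loop of metrics on $M$. Going to the base point of a loop and returning by the same route contributes nothing. Hence $\mathcal S$ is an additive group, and each of its elements can be added to the transgressions of $\gamma$. We must show that $\mathcal S$ contains every family of exact forms.

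Let $\mathcal S_i$ consist of those elements of $\mathcal S$ whose components with $|J|>i$ vanish. By descending induction on $i$, it suffices to show that the components with $|J|=i$ of an element of $\mathcal S_i$ can be arbitrary exact forms. By a partition of unity, we may assume that their primitives are compactly supported in a coordinate ball $U$. Fix a metric on $M$ which is Euclidean on $U$.

Let $h_t$, $t\in\RR/2\pi\ZZ$, be compactly supported in $U$. The transgressions along the loop $g(h_t)$ are polynomial in $h$. By Lemmas \ref{family} and \ref{polar}, for any $2i$ such loops $h_1,\dots,h_{2i}$, the group $\mathcal S_i$ contains an element whose components with $|J|=i$ are
\begin{equation}\label{looplead}
\int_0^{2\pi}\iota_{\partial_t}\,\widehat{s_J}\big(\td\omega(h_1),\dots,\td\omega(h_{2i})\big)\,dt .
\end{equation}
Let $u\in C_c^\infty(U)$, let $w$ be a function, and take
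$$h_1=u\cos t\;v_1v_1^T,\qquad h_2=w\sin t\;v_2v_2^T,\qquad h_a=\tfrac12(\xi_a\cdot x)^2v_av_a^T\quad(a\geq3).$$
Here $h_2,\dots,h_{2i}$ are cut off outside a neighbourhood of the support of $u$, which does not affect \eqref{looplead}. For $1$-forms $\alpha,\beta$ on $U$, the integral of $\td(\cos t\,\alpha)\wedge\td(\sin t\,\beta)$ over $t$ is $\pi\,d(\alpha\wedge\beta)$. So by \eqref{rankone}, the form \eqref{looplead} equals
$$\frac{\pi}{4^{i}}\,d\Big[\widehat{s_J}(v_1\wedge\nabla u,\ v_2\wedge\nabla w,\ v_3\wedge\xi_3,\ \dots,\ v_{2i}\wedge\xi_{2i})\,\nu\Big],$$
where $\nu=v_1^\flat\wedge v_2^\flat\wedge\prod_{a\geq3}(\xi_a^\flat\wedge v_a^\flat)$.

Let $\ell=\xi\cdot x$. Apply this with $(u,w)$ replaced by $(\ell u,\ell)$ and by $(u,\ell^2/2)$, and subtract. The terms containing $\nabla u$ cancel. After rescaling $u$, we obtain an element of $\mathcal S_i$ with components $d(u\,s_J^\sharp\,\nu)$ for $|J|=i$.

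Since $u$ is arbitrary, it remains to show that the constant families $(s_J^\sharp\nu)_{|J|=i}$ span $\II_i^*\otimes\Lambda^{4i-2}(\RR^n)^*$ as the vectors vary. Their span is invariant under changes of sign of the coordinates, and these act on the basis forms $dx_I$ by distinct characters. The span is therefore a sum $\bigoplus_IW_I\otimes dx_I$. If $P\in\II_i$ annihilates $W_I$, then $P^\sharp\nu_I$ vanishes identically, where $\nu_I$ is the coefficient of $dx_I$ in $\nu$. But $\nu_I$ is a nonzero polynomial, namely a minor of $4i-2$ variable vectors. So $P^\sharp=0$, and $P=0$ by Lemma \ref{cycles}.
\end{proof}

\section{Construction of transgressed forms with prescribed values}

We now let the endpoints vary. We first prescribe the periods.

\begin{theorem}\label{periods}
Let $Y\subset M$ be a closed oriented submanifold of dimension $4i-1$, possibly equal to $M$, and let $U$ be an open set meeting $Y$. For every metric $g_0$ and all real numbers $c_J$, $|J|=i$, there is a metric $g_1$, equal to $g_0$ outside $U$, such that the Levi-Civita connections of $g_0$ and $g_1$ satisfy $\int_Y\CS(s_J)=c_J$ for all $J$.
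\end{theorem}

\begin{proof}
Let $m=4i-1$. For a metric $g$ on $\RR^m$ which is Euclidean outside a compact set, define $c(g)\in\II_i^*$ by $c(g)(P)=\int_{\RR^m}\CS_\gamma(P)$. Here $\gamma$ is any compactly supported path from the Euclidean metric to $g$. Translating the supports apart shows that the set $\mathcal S$ of all values $c(g)$ is closed under addition, and a reflection changes the sign of $c(g)$. So $\mathcal S$ is a group.

Apply Lemmas \ref{family} and \ref{polar} to the paths $g(th)$, and use Stokes' formula. This shows that $\mathcal S$ contains the functionals
$$P\longmapsto\int_{\RR^m}\widehat P\big(\omega(h_1),d\omega(h_2),\dots,d\omega(h_{2i})\big).$$
Take $h_1=u\,v_1v_1^T$. Near the support of $u$, take $h_2=\frac16(\xi\cdot x)^3v_2v_2^T$ and $h_a=\frac12(\xi_a\cdot x)^2v_av_a^T$ for $a\geq3$. Since $\int(\xi\cdot x)\nabla u=-\xi\int u$, formula \eqref{rankone} turns the functional into
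$$P\longmapsto-4^{-i}\Big(\int u\Big)\,P^\sharp\,\det(v_1,\xi,v_2,\xi_3,v_3,\dots,\xi_{2i},v_{2i}).$$
By Lemma \ref{cycles}, no nonzero $P$ is annihilated by all of these. As $\int u$ is an arbitrary real number, $\mathcal S=\II_i^*$.

Now choose a coordinate ball in $U$ in which $Y$ is the plane $\RR^m$, and first change $g_0$ so that it is Euclidean on a smaller ball. This shifts the periods by a fixed amount. Any $g$ as above can be dilated into the smaller ball without changing $c(g)$. Change the metric there once more, so that near $\RR^m$ it is the product of $g$ with a Euclidean metric. This adds $c(g)$ to the periods over $Y$.
\end{proof}

Next we prescribe the integrals while keeping $p_1(\tn)$ equal to zero.

\begin{theorem}\label{pfree}
Let $M$ be oriented, let $U\subset M$ be open and nonempty, and let real numbers $c_J$ be given for the partitions $J$ of $k$ with no part equal to $1$.

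1) If $g_0$ is conformally flat on $U$, there is a path of metrics $\gamma$ starting at $g_0$ and constant outside a compact subset of $U$, such that
$$p_1(\tn)=0\ \text{ on }U\times[0,1],\qquad\int_M\CS_\gamma(s_J)=c_J\ \text{ for all these }J.$$

2) If $g_0$ is flat on $U$, the same holds for a segment of $g_0$-metric connections starting at the Levi-Civita connection.
\end{theorem}

\begin{proof}
We begin with 2). Choose disjoint Euclidean balls in $U$, one for each $J$. In the ball for $J$ use the path $d+tA$, with $A$ as in Lemma \ref{cycles} and all $f_a$ compactly supported. That lemma, applied to the functions $tf_a$, gives $p_1(\tn)=0$. Together with Stokes' formula it also gives
\begin{equation}\label{flux}
\int\CS_\gamma(s_K)=\delta_{JK}C_J\int f_1\,d\theta_1\wedge\prod_{a\geq2}(df_a\wedge d\theta_a),\qquad |K|=k.
\end{equation}
Let $\theta_1,\dots,\theta_{2k},f_2,\dots,f_{2k}$ agree with the $4k-1$ coordinates near the support of $f_1$. A suitable choice of $f_1$ then gives the last integral any value.

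The proof of 1) has three steps.

\emph{Step 1. Conformal paths} (compare \cite{CS}). For $g_t=e^{2t\varphi}g$, in a $g_t$-orthonormal coframe $e^a$ with $d\varphi=\sum\varphi_ae^a$, we have
$$(\dot\nabla_t)_{ab}=\delta_{ab}\,d\varphi+\varphi_be^a-\varphi_ae^b.$$
The matrix $R_t^{2j-1}$ is skew, and $\sum_b(R_t^{2j-1})_{ab}\wedge e^b=0$ by the first Bianchi identity. Hence $\tr[\dot\nabla_t\wedge R_t^{2j-1}]=0$. So along a conformal path all transgressions vanish and the Pontryagin forms are constant. In particular, $p_1(\tn)=0$ on $U\times[0,1]$ for any conformal path starting at $g_0$.

\emph{Step 2. A model on the sphere.} Write the points of $S^{4k-1}\subset\mathbb C^{2k}$ with nonzero coordinates as $(r_ae^{\ii\theta_a})_a$. They form a product $\Delta\times T^{2k}$, where $\Delta$ is the positive part of $S^{2k-1}$, and the round metric is $g_\Delta+\sum r_a^2d\theta_a^2$. Fix $J$ and its permutation $a\mapsto a^+$. Choose $w_a\in C_c^\infty(\Delta)$ with $\int_\Delta w_1\,dw_2\wedge\dots\wedge dw_{2k}\neq0$. For small $\varepsilon\geq0$ put
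$$g_t=g_\Delta+\sum_a\rho_a^2\,d\theta_a^2,\qquad\rho_a=r_a+t\varepsilon\,r_{a^+}w_a\cos(\theta_{a^+}-\theta_a).$$
Use the orthonormal coframe consisting of a local coframe $e^\alpha$ of $\Delta$ and the forms $\rho_ad\theta_a$. All cycles have length at least $4$, so $\rho_{a^+}$ does not depend on $\theta_a$. The structure equations then show that, up to skew symmetry, the nonzero connection forms are the forms $\omega_{\alpha\beta}$ of $g_\Delta$ and
$$\omega_{a\alpha}=e_\alpha(\rho_a)\,d\theta_a,\qquad\omega_{aa^+}=f_a\,d\theta_a,\qquad f_a=\frac1{\rho_{a^+}}\frac{\partial\rho_a}{\partial\theta_{a^+}}.$$
In this frame $\tn=\td+\omega+S\,dt$ with $S$ diagonal. The last term adds to the curvature the symmetric matrix $\nabla_tS\wedge dt$. As in the proof of Lemma \ref{family}, this does not affect $s_j(\tn)$.

Expand $\tr[(\td\omega+\omega\wedge\omega)^{2j}]$ as a sum over closed walks on the indices. Every step with a Latin endpoint carries a factor $d\theta_a$, where $a$ is one of its endpoints. Suppose that a walk visits both Greek and Latin indices, and consider a maximal run of $r$ consecutive Latin positions. The $r+1$ steps which touch this run carry at most $r$ different forms $d\theta_a$, so the term vanishes. The purely Greek walks give a trace of a power of the curvature of $g_\Delta$. It vanishes, because this curvature is $(e^\alpha\wedge e^\beta)$ and has square zero. Only the Latin walks remain, and therefore
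$$s_j(\tn)=s_j\Big(\td+\sum_af_a\,d\theta_a\,X_a\Big)\qquad\text{for all }j.$$
By Lemma \ref{cycles}, $p_1(\tn)=0$, and \eqref{flux} holds with the $f_a$ taken at $t=1$.

At $t=1$ we have $f_a=-\varepsilon w_a\sin(\theta_{a^+}-\theta_a)+O(\varepsilon^2)$ in the $C^1$ norm. So the integral on the right of \eqref{flux} is
$$\pm\,\varepsilon^{2k}\int_{T^{2k}}\prod_a\sin(\theta_{a^+}-\theta_a)\,d\theta\int_\Delta w_1\,dw_2\wedge\dots\wedge dw_{2k}+O(\varepsilon^{2k+1}).$$
Expanding the sines into exponentials shows that their product over a cycle of length $2j$ has mean value $2(2\ii)^{-2j}$. Hence the leading coefficient is nonzero, and replacing $w_1$ by $-w_1$ changes its sign. By continuity in $\varepsilon$, the model gives $\int\CS_\gamma(s_J)$ any sufficiently small value, while $\int\CS_\gamma(s_K)=0$ for $K\neq J$.

\emph{Step 3. Assembly.} The model is constant outside a compact proper subset of the sphere. This set lies in a round ball, and a round ball is conformal to any Euclidean ball. So after a conformal path supported in $U$, the set $U$ contains as many disjoint isometric copies of a neighbourhood of this set as we wish. Running the models in enough of these copies gives the numbers $c_J$.
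\end{proof}

Finally, we prescribe cohomology classes in all degrees at once.

\begin{theorem}\label{classes}
Let $\kappa_j\in H^{4j-1}(M,\RR)$, $1\leq j\leq k$, be arbitrary classes. There are a metric on $M$ and two metric connections $\nabla_0,\nabla_1$ such that the Pontryagin forms are constant along the segment between them, and $[\CS(s_j)]=\kappa_j$ for all $j$.
\end{theorem}

\begin{proof}
\emph{Step 1. A local model.} We construct a compactly supported $\mathfrak{so}(4j-2)$-valued $1$-form $A$ on $\RR^{4j-1}$ such that, for the path $d+tA$, we have $s_l(\tn)=0$ for all $l\neq j$, while $\int\CS(s_j)$ has a prescribed value. For $j=1$, use \eqref{flux} with $J=(1)$; the higher forms vanish for reasons of degree.

Let $j\geq2$ and $m=2j$. Denote the coordinates by $\theta_1,\dots,\theta_m,z_2,\dots,z_m$. Write $\RR^{4j-2}=V_1\oplus\dots\oplus V_m$, with $V_1=V_2=\RR$ and $V_a=\RR^2$ for $a\geq3$. Put $\alpha_a=(1,z_a)^T$ and $\beta_a=(-z_a,1)^T$, so that
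\begin{equation}\label{alphabeta}
\beta_a^T\alpha_a=0,\qquad\beta_a^Td\alpha_a=dz_a,\qquad d\beta_a^T\wedge d\alpha_a=0.
\end{equation}
With indices modulo $m$, define $B_a:V_{a+1}\to V_a$ by
$$B_1=f,\qquad B_2=z_2\beta_3^T,\qquad B_a=\alpha_a\beta_{a+1}^T\quad(3\leq a<m),\qquad B_m=\alpha_m.$$
Here $f$ is a compactly supported function, and $B_2,\dots,B_m$ are multiplied by a cutoff function equal to $1$ near its support. Then $B_{a-1}B_a=0$ for $3\leq a\leq m$. Let $A=\sum_a(B_a-B_a^T)\,d\theta_a$.

In a nonzero term of the trace defining $s_l(\tn)$, each $d\theta_a$ occurs at most once. So the term goes once around the cycle of blocks, and it contains $m-2l$ factors coming from $A\wedge A$. Such a factor vanishes unless its middle block is $V_1$ or $V_2$. These two possibilities both use $d\theta_1$, so there is at most one such factor. As $m-2l$ is even, we get $l=j$.

It follows that $s_j(\tn)$ is a nonzero constant times $\tr\prod_a\td(tB_a\,d\theta_a)$. By Stokes' formula, $\int\CS(s_j)$ is a nonzero constant times
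$$\int f\,dB_2\wedge\dots\wedge dB_m\wedge d\theta_1\wedge\dots\wedge d\theta_m.$$
By \eqref{alphabeta}, in a nonzero term of $dB_2\wedge\dots\wedge dB_m$ exactly one of $\beta_a,\alpha_a$ is differentiated, for each $a\geq3$. The remaining derivative must fall on $z_2$, and then the others fall on $\alpha_3,\dots,\alpha_m$. So this product equals $dz_2\wedge\dots\wedge dz_m$ on the support of $f$, and the integral takes any value.

\emph{Step 2. Globalization.} By a theorem of Serre \cite{Se}, every integral cohomology class of odd degree $p$ on a finite complex has a nonzero multiple which is pulled back from $S^p$. Hence there are finitely many smooth maps $\pi_r:M\to S^{4j_r-1}$ and real numbers $c_r$ such that $\kappa_j=\sum_{j_r=j}c_r\pi_r^*[S^{4j-1}]$, where $[S^p]$ is the class of integral one.

By Sard's theorem, choose points $y_r$ such that each subfamily of them is a regular value of the corresponding subfamily of maps. Take small closed coordinate discs $D_r$ about the $y_r$, and let $\pi_r^b$ be the coordinates of $\pi_r$. By compactness, at every $x\in M$ the covectors $d\pi_r^b$, for all $r$ with $\pi_r(x)\in D_r$, are linearly independent. Locally there is an inner product on $T^*M$ for which they are orthonormal, and a partition of unity gives a global one. Shrink the discs. Locally there is now a metric connection for which these covectors are parallel, and a partition of unity gives a global one, $\nabla_0$.

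Thus, over $\pi_r^{-1}(D_r)$, the bundle $TM$ has a parallel trivialized subbundle of rank $4j_r-1$, and these subbundles are orthogonal for different $r$. Place the model $A_r$ with integral $c_r$ inside $D_r$, and let $\pi_r^*A_r$ act on the $r$-th subbundle. Put $\nabla_1=\nabla_0+\sum_r\pi_r^*A_r$. Traces are additive over the blocks, so
$$s_j(\tn)=s_j(\nabla_0)+\sum_{j_r=j}\pi_r^*s_j(\td+tA_r).$$
Each form $s_j(\td+tA_r)$ has top degree on $D_r\times[0,1]$, so it is divisible by $dt$. Hence $s_j(\nabla_t)=s_j(\nabla_0)$. Moreover $\CS(s_j)$ is the sum of the pullbacks of forms of top degree on the spheres with integrals $c_r$, so it represents $\kappa_j$.
\end{proof}

\section{The four characteristic forms and the Eisenstein series}

Let $q=e^{2\pi\ii\tau}$, with $\tau$ in the upper half plane, and put
$$Q(x,\tau)=\frac{x/2}{\sinh(x/2)}\prod_{l\geq1}\frac{(1-q^l)^2}{(1-q^le^x)(1-q^le^{-x})}.$$
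In the notation of \cite{CH}, with $x=2\pi\ii v$, this is $v\theta'(0,\tau)/\theta(v,\tau)$. The product formulas for the theta functions show that $\theta_l(v,\tau)/\theta_l(0,\tau)$, for $l=1,2,3$, is the quotient of $Q(x,\tau)$ by $Q(2x,2\tau)$, $Q(x,\tau/2)$ and $Q(x,(\tau+1)/2)$ respectively. The four forms of \cite[Proposition 3.1]{CH} can therefore be defined as follows.

\begin{definition}
With $x=\ii R/2\pi$,
\begin{align*}
\Phi_L&={\det}^{1/2}\frac{Q(2x,\tau)^2}{Q(4x,2\tau)},&
\Phi_W&={\det}^{1/2}\frac{Q(x,\tau)^2}{Q(x,\tau/2)},\\
\Phi_W'&={\det}^{1/2}\frac{Q(x,\tau)^2}{Q(x,(\tau+1)/2)},&
\Psi_W&={\det}^{1/2}Q(x,\tau).
\end{align*}
\end{definition}

Let $G_{2j}(\tau)=-B_{2j}/4j+\sum_{l\geq1}\sigma_{2j-1}(l)q^l$ be the Eisenstein series, where $B_{2j}$ is the Bernoulli number. Modular forms will be holomorphic at all cusps and have real Fourier coefficients. We use the following standard facts \cite{HBJ,KZ}. The quasimodular forms over $SL_2(\ZZ)$ form the polynomial ring $\RR[G_2,G_4,G_6]$. Such a form is modular exactly when it lies in $\RR[G_4,G_6]$. The modular forms over each of $\Gamma_0(2)$, $\Gamma^0(2)$, $\Gamma_\theta$ form a polynomial ring on generators of weights $2$ and $4$.

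For $\Phi=\Phi_L,\Phi_W,\Phi_W'$, let $\MM_{2i}(\Phi)$ be the space of modular forms of weight $2i$ over $\Gamma_0(2)$, $\Gamma^0(2)$, $\Gamma_\theta$ respectively. Let $\MM_{2i}(\Psi_W)$ be the space of quasimodular forms of weight $2i$.

\begin{proposition}[cf. \cite{Z}]\label{eisenstein}
Each of the four forms $\Phi$ can be written as
\begin{equation}\label{exp}
\Phi=\exp\Big(\sum_{j\geq1}\frac{2}{(2j)!}F_j(\tau)\,s_j\Big),\qquad F_j\neq0,
\end{equation}
where
\begin{align*}
F_j&=2\cdot4^jG_{2j}(\tau)-16^jG_{2j}(2\tau)&&\text{for }\Phi_L,\\
F_j&=2G_{2j}(\tau)-G_{2j}(\tau/2)&&\text{for }\Phi_W,\\
F_j&=2G_{2j}(\tau)-G_{2j}((\tau+1)/2)&&\text{for }\Phi_W',\\
F_j&=G_{2j}(\tau)&&\text{for }\Psi_W.
\end{align*}
The coefficients in $\Phi$ of the monomials $s_J$, $|J|=i$, lie in $\MM_{2i}(\Phi)$ and span it. For $\Psi_W$, the coefficients of those $s_J$ in which $s_1$ does not occur span the modular forms of weight $2i$ over $SL_2(\ZZ)$, and
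\begin{equation}\label{anomaly}
\frac{\partial\Psi_W}{\partial G_2}=p_1\Psi_W .
\end{equation}
\end{proposition}

\begin{proof}
Expanding the logarithm gives $\log Q=\sum_j\frac{2}{(2j)!}G_{2j}x^{2j}$, and \eqref{exp} follows. The coefficient of $s_J$ is a nonzero rational multiple of $F_{j_1}\cdots F_{j_r}$. This proves all the statements about $\Psi_W$.

The series $G_{2j}(2\tau)$ for $j\geq2$, and $G_2(\tau)-2G_2(2\tau)$, are modular over $\Gamma_0(2)$. Substituting $\tau/2$ and $(\tau+1)/2$ for $\tau$ gives the corresponding facts for $\Gamma^0(2)$ and $\Gamma_\theta$. So $F_j\in\MM_{2j}(\Phi)$ in the other three cases too. For $\Phi_L$ we have $F_1=\frac13+8q+\cdots$ and $F_2=-\frac{14}{15}+32q+\cdots$. For $\Phi_W$ we have $F_1=-\frac1{24}-q^{1/2}+\cdots$ and $F_2=\frac1{240}-q^{1/2}+\cdots$. For $\Phi_W'$ the sign of $q^{1/2}$ is reversed. In each case $F_2$ is not a multiple of $F_1^2$, so $F_1$ and $F_2$ generate the ring.
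\end{proof}

\section{Modularities of the transgressed forms and their converses}

A $q$-series of forms is called exact if each of its coefficients is exact. For an element of $\Omega^*(M)\otimes\MM_{2i}(\Phi)$, this means that its coordinates in a basis of $\MM_{2i}(\Phi)$ are exact.

\begin{theorem}\label{criterion}
Let $\nabla_0,\nabla_1$ be arbitrary connections on $TM$, and let $1\leq i\leq k$.

1) For each of the four forms $\Phi$ and every path $\gamma$ from $\nabla_0$ to $\nabla_1$, the form $\{\CS_\gamma(\Phi)\}^{(4i-1)}$ lies in $\Omega^{4i-1}(M)\otimes\MM_{2i}(\Phi)$. The form $\{\CS_\gamma(\Psi_W)\}^{(4i-1)}$ is modular of weight $2i$ over $SL_2(\ZZ)$ if and only if
$$\{\CS_\gamma(p_1\Psi_W)\}^{(4i-1)}=0.$$

2) There is a path $\gamma$ from $\nabla_0$ to $\nabla_1$ for which $\{\CS_\gamma(\Psi_W)\}^{(4i-1)}$ is modular over $SL_2(\ZZ)$ if and only if $\mathcal O^{(4i-1)}$ is exact, where $\mathcal O$ is the form \eqref{obstruction}. A single path serves for all such $i$. If $\nabla_0,\nabla_1$ are the Levi-Civita connections of $g_0,g_1$, it can be taken to be a path of metrics from $g_0$ to $g_1$.

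3) Suppose that $p_1(\nabla_0)=p_1(\nabla_1)=0$, and let $\kappa_1=[\CS(p_1)]\in H^3(M,\RR)$. Then the condition in 2) is
$$\kappa_1\cup[\Psi_W]^{(4i-4)}=0\quad\text{in }H^{4i-1}(M,\RR)[[q]].$$
It always holds for $i=2$. For $i=3$ it is $\kappa_1\cup p_2(M)=0$.
\end{theorem}

\begin{proof}
1) Since $\CS_\gamma$ is linear, the first statement follows from Proposition \ref{eisenstein}. A quasimodular form is modular exactly when its derivative with respect to $G_2$ vanishes, and by \eqref{anomaly},
\begin{equation}\label{derivative}
\frac{\partial}{\partial G_2}\CS_\gamma(\Psi_W)=\CS_\gamma(p_1\Psi_W).
\end{equation}

2) By Lemma \ref{basic}, $\CS_\gamma(p_1\Psi_W)\equiv\mathcal O$ for every $\gamma$. With 1), this gives the necessity. Conversely, take any path $\gamma$, which we choose to be a path of metrics in the Riemannian case. Write
$$\{\CS_\gamma(\Psi_W)\}^{(4i-1)}=\sum_{a+2b+3c=i}T_{abc}\,G_2^aG_4^bG_6^c .$$
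If $\mathcal O^{(4i-1)}$ is exact, then \eqref{derivative} shows that $T_{abc}$ is exact whenever $a\geq1$. The monomial $G_2^aG_4^bG_6^c$ is a nonzero multiple of the coefficient of $s_1^as_2^bs_3^c$ in $\Psi_W$. Hence all the terms with $a\geq1$ are removed by subtracting suitable multiples of the exact forms $T_{abc}$ from the forms $\CS_\gamma(s_1^as_2^bs_3^c)$. By Theorem \ref{loops}, these changes are achieved by a change of path, for all such $i$ at once.

3) Now $\CS(p_1)$ is closed, and $\mathcal O=\CS(p_1)\wedge\Psi_W(\nabla_1)$. By \eqref{exp}, $[\Psi_W]^{(4)}=0$ and $[\Psi_W]^{(8)}=\frac1{12}G_4[s_2]=-\frac16G_4\,p_2(M)$.
\end{proof}

\begin{remark}\label{flat}
Part 1) is local and does not need compactness. It contains the modularity statements of Theorems 4.1 and 4.2 of \cite{CH}. Indeed, for the segment between two flat connections, $R_t=(t^2-t)A\wedge A$ with $A=\nabla_1-\nabla_0$, so that $s_j(\nabla_t)=0$. Every $s_j(\tn)$ is then divisible by $dt$, and any product of two of them vanishes. Thus $\{\CS(p_1\Psi_W)\}^{(4i-1)}=0$ for $i\geq2$, and
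$$\{\CS(\Psi_W)\}^{(4i-1)}=\frac{2}{(2i)!}\,G_{2i}\,\CS(s_i).$$
In particular, flat pairs never produce a nonzero cusp form.
\end{remark}

The following examples show that the obstruction in 3) does occur, and that the change of path in 2) is needed.

\begin{example}
Let $N$ be a closed connected almost parallelizable $8$-manifold with nonzero signature \cite{MK}, so that $p_2(N)\neq0$. Let $W$ be the octonionic Hopf bundle over $S^8$. As $W\oplus\RR$ generates $\pi_8(BSO(9))$, the bundle $TN\oplus\RR$ is a pullback of $W\oplus\RR$. The $\mathrm{Spin}(9)$-invariant connection on $W$ has $p_1=0$, because $S^8$ has no nonzero invariant $4$-form.

On $M=S^3\times N$ we have $TM\cong(TN\oplus\RR)\oplus\RR^2$. Use the pulled back connection on the first summand. On the second use $d$ and $d+\alpha\,(e_1\wedge e_2)$, where $\alpha$ is the standard contact form of $S^3$. Both resulting connections have $p_1=0$, and $\kappa_1$ is a nonzero multiple of $[\alpha\wedge d\alpha]$. Hence $\kappa_1\cup p_2(M)\neq0$, and no path makes the transgression modular in degree $11$.

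For an example with Levi-Civita connections, take $M=S^3\times\mathbb OP^2$. The symmetric metric on $\mathbb OP^2$ has $p_1=0$, since invariant forms are harmonic and $H^4=0$. On the other hand $p_2(\mathbb OP^2)\neq0$ \cite{BH}. By Theorem \ref{periods} there are two metrics on $S^3$ with $\kappa_1\neq0$, and we take the two product metrics.
\end{example}

\begin{example}
On the flat torus $T^7$ put
$$\nabla_r=d+\mu_r\,(e_1\wedge e_2)+\mu_r'\,(e_3\wedge e_4),\qquad r=0,1,$$
where each of the four $1$-forms has the shape $f\,d\theta$. Then $p_1(\nabla_r)=0$, so some path has a modular transgression in degree $7$. For the segment, $4\pi^2p_1(\tn)=\rho^2+\rho'^2$, where $\rho=\td((1-t)\mu_0+t\mu_1)$ and $\rho'$ is defined similarly. Here $\rho^4=0$ and
$$\rho^2=2t(1-t)\,d\mu_0\wedge d\mu_1+2\,dt\wedge\big((1-t)\mu_1\wedge d\mu_0-t\mu_0\wedge d\mu_1\big).$$
At a point where $\mu_0,\mu_0',\mu_1'$ vanish, $\CS(p_1^2)$ is therefore a nonzero multiple of $\mu_1\wedge d\mu_0\wedge d\mu_0'\wedge d\mu_1'$. This can be made nonzero. Then, by 1), the transgression along the segment is not modular.
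\end{example}

We turn to the converse.

\begin{theorem}\label{converse}
Let $\Phi$ be any of the four forms, and let $g_0$ be any metric on $M$.

1) Let $Y\subset M$ be a closed oriented submanifold of dimension $4i-1$. As $g_1$ varies, the periods $\int_Y\CS(\Phi)$ for the Levi-Civita connections of $g_0$ and $g_1$ run through exactly the space $\MM_{2i}(\Phi)$.

2) If $M$ is connected and oriented, the forms $\{\CS_\gamma(\Phi)\}^{(4k-1)}$, for paths of metrics $\gamma$ starting at $g_0$, are exactly the elements of $\Omega^{4k-1}(M)\otimes\MM_{2k}(\Phi)$.

3) Let $M$ be oriented, and let $f$ be any modular form of weight $2k$ over $SL_2(\ZZ)$. There is a path of metrics $\gamma$ on $M$ such that $\{\CS_\gamma(\Psi_W)\}^{(4i-1)}$ is modular of weight $2i$ over $SL_2(\ZZ)$ for every $i$, and
$$\int_M\CS_\gamma(\Psi_W)=f.$$
The path can start at any metric which is conformally flat on some nonempty open set. There is also a segment of metric connections with the same two properties.
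\end{theorem}

\begin{proof}
Write $\Phi=1+\sum_Ja_J(\tau)s_J$. By Proposition \ref{eisenstein}, the $a_J$ with $|J|=i$ span $\MM_{2i}(\Phi)$. So 1) follows from Theorem \ref{periods}.

For 2), write the given element as $\sum_{|J|=k}a_JT_J$, with forms $T_J$ of top degree. By Theorem \ref{periods}, choose $g_1$ such that $\int_M\CS(s_J)=\int_MT_J$ for all $J$. Then $T_J\equiv\CS(s_J)$, and Theorem \ref{loops} gives the path.

For 3), write $f=\sum c_Ja_J$, where $J$ runs over the partitions of $k$ with no part $1$. Take the path or the segment of Theorem \ref{pfree}; note that every manifold has a metric which is flat on some ball $U$. On $U$ we have $p_1(\tn)=0$, and outside $U$ the path is constant. Hence $\CS_\gamma(p_1P)=0$ for every $P$. This gives $\int_M\CS_\gamma(\Psi_W)=f$, and Theorem \ref{criterion} gives the modularity in every degree.
\end{proof}

For instance, the discriminant cusp form of weight $12$ is obtained from a path of metrics on any closed oriented $23$-manifold. By Remark \ref{flat}, it is never obtained from two flat connections.

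For a flat pair the transgressed forms are closed in all degrees. The next theorem describes all pairs with this property and the classes they define.

\begin{theorem}\label{closed}
Let $\Phi$ be any of the four forms.

1) $\CS(\Phi)$ is closed if and only if $\nabla_0$ and $\nabla_1$ have the same Pontryagin forms. In that case, with $\kappa_j=[\CS(s_j)]$,
\begin{equation}\label{class}
[\CS(\Phi)]=\Big(\sum_j\frac{2}{(2j)!}F_j\,\kappa_j\Big)\cup[\Phi].
\end{equation}

2) Every class of the form \eqref{class}, with arbitrary $\kappa_j\in H^{4j-1}(M,\RR)$, is obtained from a pair of metric connections.

3) For a pair as in 1), there is a path along which the transgression of $\Psi_W$ is modular over $SL_2(\ZZ)$ in every degree if and only if $\kappa_1=0$ and $p_1(M)\cup\kappa_j=0$ for all $j$.
\end{theorem}

\begin{proof}
The form $\CS(\Phi)$ is closed exactly when $\Phi(\nabla_0)=\Phi(\nabla_1)$. Taking logarithms in \eqref{exp}, we see that this means $s_j(\nabla_0)=s_j(\nabla_1)$ for all $j$. The product formula of Lemma \ref{basic} then gives $[\CS(P)]=\sum_j\kappa_j\cup[\partial P/\partial s_j]$, by induction on the number of factors. This proves \eqref{class}. Part 2) is Theorem \ref{classes}.

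For 3), the form $\mathcal O$ is now closed, with class
$$\Big(\kappa_1+\sum_j\frac{2}{(2j)!}G_{2j}\;p_1(M)\cup\kappa_j\Big)\cup[\Psi_W].$$
The class $[\Psi_W]$ is invertible, and the terms in the bracket have distinct degrees. Now apply Theorem \ref{criterion}.
\end{proof}

\section{Some discussions on $\eta$-invariants and open questions}

Let $M$ be spin. For a metric $g$, let $\overline\eta(g)\in\RR[[q^{1/2}]]$ be the series of reduced $\eta$-invariants of the Dirac operator twisted by
$$\bigotimes_{l\geq1}S_{q^l}(T_{\mathbb C}M-n)\otimes\bigotimes_{l\geq1}\Lambda_{-q^{l-1/2}}(T_{\mathbb C}M-n).$$
Bunke \cite[Theorem 13.9]{Bu}, sharpening Han and Zhang \cite{HZ}, proved that $\overline\eta(g)$ lies in $\MM_{2k}(\Phi_W)+\ZZ[[q^{1/2}]]$. By the variation formula \cite[(1.9)]{HZ}, the difference $\overline\eta(g_1)-\overline\eta(g_0)$ equals $\pm\int_M\CS(\Phi_W)$ modulo $\ZZ[[q^{1/2}]]$. Theorem \ref{converse} now shows that Bunke's result is optimal on every closed spin $(4k-1)$-manifold. Modulo integral series, every element of $\MM_{2k}(\Phi_W)$ equals $\overline\eta(g)$ for some $g$. In particular, there is a metric for which all these reduced $\eta$-invariants are integers.

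Two questions remain open. First, the connections in Theorem \ref{classes} may have torsion, and we do not know whether every family of classes $\kappa_j$ comes from two Levi-Civita connections with the same Pontryagin forms. Second, below the top degree we have determined the periods over any one submanifold, the effect of changing the path, and the classes of the closed transgressions. We have not described all the forms which occur there as the endpoints vary.

\begin{thebibliography}{99}

\bibitem{BH} A. Borel and F. Hirzebruch, Characteristic classes and homogeneous spaces I, Amer. J. Math. 80 (1958), 458--538.

\bibitem{Bu} U. Bunke, The universal $\eta$-invariant for manifolds with boundary, arXiv:1403.2030.

\bibitem{BN} U. Bunke and N. Naumann, Secondary invariants for string bordism and tmf, arXiv:0912.4875.

\bibitem{CH} Q. Chen and F. Han, Elliptic genera, transgression and loop space Chern-Simons forms, Comm. Anal. Geom. 17 (2009), 73--106; arXiv:math/0611104.

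\bibitem{CS} S.-S. Chern and J. Simons, Characteristic forms and geometric invariants, Ann. of Math. 99 (1974), 48--69.

\bibitem{GWL} J. Guan, Y. Wang and H. Liu, $SL(2,\ZZ)$ modular forms and Witten genus in odd dimensions, J. Noncommut. Geom. 20 (2026), 269--323.

\bibitem{HY} F. Han and J. Yu, On the Witten rigidity theorem for odd dimensional manifolds, arXiv:1504.03007.

\bibitem{HZ} F. Han and W. Zhang, $\eta$-invariant and modular forms, arXiv:1312.7494.

\bibitem{HBJ} F. Hirzebruch, T. Berger and R. Jung, Manifolds and Modular Forms, Aspects of Mathematics E20, Vieweg, 1992.

\bibitem{KZ} M. Kaneko and D. Zagier, A generalized Jacobi theta function and quasimodular forms, in The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995, 165--172.

\bibitem{MK} J. Milnor and M. Kervaire, Bernoulli numbers, homotopy groups, and a theorem of Rohlin, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 454--458.

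\bibitem{O} S. Ochanine, Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques, Topology 26 (1987), 143--151.

\bibitem{PT} V. Pingali and L. Takhtajan, On Bott-Chern forms and their applications, arXiv:1102.1105.

\bibitem{Se} J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens, Ann. of Math. 58 (1953), 258--294.

\bibitem{SS} J. Simons and D. Sullivan, Structured vector bundles define differential $K$-theory, in Quanta of Maths, Clay Math. Proc. 11, Amer. Math. Soc., 2010, 579--599.

\bibitem{Wa} Y. Wang, Transgression and twisted anomaly cancellation formulas on odd dimensional manifolds, arXiv:0811.4460.

\bibitem{Wi} E. Witten, The index of the Dirac operator in loop space, in Elliptic Curves and Modular Forms in Algebraic Topology, Lecture Notes in Math. 1326, Springer, 1988, 161--181.

\bibitem{Z} D. Zagier, Note on the Landweber-Stong elliptic genus, in Elliptic Curves and Modular Forms in Algebraic Topology, Lecture Notes in Math. 1326, Springer, 1988, 216--224.

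\end{thebibliography}

\end{document}
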